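# Exactly Minimax Sequential Tests for a Wiener Process with Unequal Error Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kiefer–Weiss problem asks for a sequential test that minimizes the maximum expected run length under bounds on its two error probabilities. For the drift of a Wiener process, exact solutions have been known only for equal bounds. Here the problem is solved exactly for unequal bounds, which need not be small, provided that the candidate least favorable drift lies in the middle three fifths of the interval between the hypotheses. First, the run length of the test that is optimal at a fixed drift is shown to solve a Stefan problem, from which convexity properties of the boundaries are derived. Second, it is shown that if the run length is stationary at the design drift, it attains its global maximum there. Consequently, the least favorable prior is a point mass and the minimax test is unique.

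## 1. Introduction

The sequential probability ratio test minimizes the expected run length under both of two simple hypotheses. At parameters between them, however, it can be slower than a test with a fixed sample size. Kiefer and Weiss [10] therefore proposed to minimize the *maximum* expected run length under constraints on the error probabilities.

They also suggested how to do this. One minimizes the run length at a single parameter, which is an optimal stopping problem known as the *modified* Kiefer–Weiss problem. One then adjusts this parameter until it is least favorable for the resulting test. The difficulty lies in the last step. Adjusting the parameter makes it a stationary point of the run length, but a minimax test requires a global maximum.

The starting point of this paper is the work of Fauß, Zoubir and Poor [4], who characterize minimax sequential tests by saddle points and note that the Kiefer–Weiss problem has been solved only in special cases. Their least favorable distributions may adapt to the data. In the classical problem the parameter is fixed, so that dynamic programming does not produce a saddle point. For the Wiener process, the contributions are as follows:

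- The boundaries of the optimal modified test are shown to be strictly convex and strictly concave, respectively.
- For design drifts in the middle three fifths of the interval between the hypotheses, stationarity is shown to imply a strict global maximum of the run length.
- In this range the modified test is shown to be the unique solution of the Kiefer–Weiss problem. No asymptotic approximation is involved.

Earlier results fall into two groups. The exact ones rely on symmetry to locate the least favorable parameter. Weiss [19] treats symmetric normal and binomial problems, and Lai [11] and Zhitlukhin, Muravlev and Shiryaev [20] treat the symmetric Wiener problem. Lorden [13] describes the structure of the modified tests without assuming symmetry.

The results for asymmetric problems are approximate. Lorden [12], Huffman [9], and Dragalin and Novikov [3] obtain asymptotically optimal tests. Freeman and Weiss [6] and Novikov, Novikov and Farkhshatov [14, 15] compute solutions numerically. The authors of [14] observe a saddle point in all of their examples, but doubt that this can be proven in general. A recent nonparametric variant [5] has an exact solution, but concerns a different uncertainty set.

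To my knowledge, the result below is the first exact solution of the asymmetric Wiener problem. It is not a complete solution, since design drifts close to either hypothesis are not covered.

Section 2 states the problem. Sections 3 and 4 describe the optimal modified test, and Section 5 identifies its least favorable drift. The main result is stated in Section 6 and discussed in Section 7. Proofs are given in the appendices.

## 2. Notation and Problem Formulation

### 2.1 Model and testing policies

The observed process is $Y_t=\theta t+W_t$, where $W$ is a standard Wiener process. The hypotheses are
$$\mathcal H_1:\theta=-1,\qquad \mathcal H_2:\theta=1 .$$
Any two drifts and any known variance reduce to this case by subtracting a linear function and rescaling. A policy $\pi=(\tau,\delta)$ consists of an almost surely finite stopping time and a decision $\delta\in\{1,2\}$. Both may be randomized.

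### 2.2 Performance metrics and problem formulation

Let
$$\gamma(\pi,\theta)=E_\theta[\tau],\qquad \alpha_1(\pi)=P_{-1}(\delta=2),\qquad \alpha_2(\pi)=P_{1}(\delta=1).$$
Fix $\bar\alpha_1,\bar\alpha_2>0$ with $\bar\alpha_1+\bar\alpha_2<1$. A policy is *feasible* if $\alpha_k(\pi)\le\bar\alpha_k$ for $k=1,2$. The Kiefer–Weiss problem is
$$\inf_{\pi\text{ feasible}}\ \sup_{\theta\in\mathbb R}\ \gamma(\pi,\theta). \tag{2.1}$$
The modified problem at the *design drift* $\vartheta\in(-1,1)$ is
$$\gamma^*(\vartheta)=\inf_{\pi\text{ feasible}}\gamma(\pi,\vartheta). \tag{2.2}$$
Its unconstrained version, with coefficients $\lambda_1,\lambda_2>0$, is to minimize
$$L_{\vartheta,\lambda}(\pi)=\gamma(\pi,\vartheta)+\lambda_1\alpha_1(\pi)+\lambda_2\alpha_2(\pi). \tag{2.3}$$
Throughout,
$$A=1+\vartheta,\qquad B=1-\vartheta,\qquad c=AB/4,\qquad \mathcal L=\partial_t+\vartheta\,\partial_y+\tfrac12\partial_y^2 .$$

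## 3. Optimal Tests

Define
$$g(t,y)=e^{-2ct}\min\{e^{-Ay},e^{By}\},\qquad \rho(t,y)=\inf_\tau E_\vartheta[\tau+g(t+\tau,y+Y_\tau)] .$$
The coefficients determine an initial point $(t_0,y_0)$ through
$$\lambda_1=e^{-2ct_0-Ay_0},\qquad \lambda_2=e^{-2ct_0+By_0}.$$
The test statistic is $(t_0+t,\,y_0+Y_t)$. The continuation region is $\mathcal C=\{\rho<g\}$, and $N(t,y)$ denotes the expected time to leave it under drift $\vartheta$.

**Theorem 1.** *Let $|\vartheta|<1$.*

1. *$\mathcal C=\{l(t)<y<u(t)\}$, where $l<0<u$ are smooth and tend to zero as $t\to\infty$.*
2. *The minimum of (2.3) is $\rho(t_0,y_0)$. It is attained only by the policy $\pi_{\vartheta,\lambda}$ that stops on leaving $\mathcal C$ and accepts $\mathcal H_2$ if $y_0+Y_\tau>0$.*
3. *The run length solves the Stefan problem*
$$\mathcal LN=-1\ \text{ in }\mathcal C,\qquad N=0\ \text{ on }\partial\mathcal C,\qquad l'=cN_y(t,l),\quad u'=cN_y(t,u). \tag{3.1}$$

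A proof is given in Appendix A. The first two parts are standard, and the link between optimal stopping and Stefan problems is known [2, 18]. What matters below is that the Stefan temperature is the run length itself.

## 4. Properties of the Run Length

Write $\omega=N_y$ and $w=u-l$. The level curves of $\omega$ have slope $v=-\omega_t/\omega_y$.

**Theorem 2.** *Let $|\vartheta|<1$. Then $u$ is strictly convex, $l$ is strictly concave, and*
$$-B/2<u'<0<l'<A/2 .$$
*Moreover, $\omega_y<0$. If $\vartheta\ge0$, then*
$$\min\{c\omega,0\}\le v<A/2\quad\text{in }\mathcal C. \tag{4.1}$$

Theorem 2 is proven in Appendix B. Obtaining the convexity of a free boundary from the slopes of level curves is an idea of Friedman and Jensen [7].

Under a positive design drift, paths can move away from the lower boundary. The next lemma limits the speed at which they do so.

**Lemma 1.** *Let $0\le\vartheta\le3/5$ and $\mu(t)=\vartheta-l'(t)$. If $\mu(t)>0$, then*
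$$\mu(t)\,w(t)\le 1-Bw(t)/6 .$$

The proof is in Appendix C.

## 5. Least Favorable Drifts

In this section $(t_0,y_0)\in\mathcal C$ is fixed, and $\gamma(\theta)=\gamma(\pi_{\vartheta,\lambda},\theta)$. Drifts below and above $A/2$ are treated by different arguments.

**Theorem 3.** *Let $0\le\vartheta\le3/5$. For every $\theta\le A/2$ with $\theta\ne\vartheta$, there is a real number $\kappa$ such that*
$$\gamma(\theta)<\gamma(\vartheta)+\kappa\,\gamma'(\vartheta).$$

**Theorem 4.** *Let $0\le\vartheta<1$. If $\gamma(A/2)<\gamma(\vartheta)$, then $\gamma(\theta)<\gamma(\vartheta)$ for all $\theta>A/2$.*

These are proven in Appendices D and E. Negative design drifts are handled by replacing $Y$ with $-Y$. Together the two theorems give the following result.

**Theorem 5.** *Let $|\vartheta|\le3/5$ and $\gamma'(\vartheta)=0$. Then $\gamma(\theta)<\gamma(\vartheta)$ for every real $\theta\neq\vartheta$.*

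## 6. Minimax Optimal Sequential Tests

**Theorem 6.** *Suppose that $\gamma^*$ has a local maximum at a point $\vartheta$ with $|\vartheta|\le3/5$. Then the modified problem at $\vartheta$ has a unique solution $\pi^*$. It is of the form $\pi_{\vartheta,\lambda}$, meets both error constraints with equality, and satisfies*
$$\gamma(\pi^*,\theta)\le\gamma(\pi^*,\vartheta)\le\gamma(\pi,\vartheta) \tag{6.1}$$
*for all $\theta\in\mathbb R$ and all feasible $\pi$. Moreover, $\pi^*$ is the unique solution of (2.1), and the point mass at $\vartheta$ is the unique least favorable prior.*

The following corollary describes cases to which the theorem applies.

**Corollary 1.**

1. *Let $|\vartheta|\le3/5$, and prescribe any positive value of $\lambda_1^B\lambda_2^A$. For some $\lambda$ with this value, $\pi_{\vartheta,\lambda}$ solves (2.1) for its own error probabilities. These are unequal if $\vartheta\ne0$.*
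2. *The hypothesis of Theorem 6 holds if*
$$\gamma^*(\theta)>\max\{\gamma^*(-3/5),\gamma^*(3/5)\}\quad\text{for some }|\theta|<3/5. \tag{6.2}$$
*The pairs $(\bar\alpha_1,\bar\alpha_2)$ satisfying (6.2) form an open set that contains the whole diagonal $0<\bar\alpha_1=\bar\alpha_2<1/2$. It also contains all sufficiently small pairs for which $\log\bar\alpha_1/\log\bar\alpha_2$ lies in a given compact subset of $(1/16,16)$.*

Both results are proven in Appendix F.

## 7. Discussion

### 7.1 Design and robustness

In the stated range, the minimax test can be designed by solving an optimal stopping problem and two error equations, together with the scalar equation $\gamma'(\vartheta)=0$. No search over priors or over competing maxima is needed.

The test is also robust in the sense of [4] with respect to its error probabilities. Suppose the drift is replaced by any adapted process that is at most $-1$. The path then lies below the one with drift $-1$, so the first error bound still holds. The same applies to the second bound. The guarantee on the run length concerns constant drifts only.

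### 7.2 Range of validity

The constant $3/5$ comes from the estimate in Lemma 1, and there is no claim that it is sharp. Theorems 1, 2 and 4 need no such restriction. Whether Theorem 5 holds for all $|\vartheta|<1$ remains open. So does the corresponding question for normal observations in discrete time, where (3.1) is not available.

## Appendix A. Proof of Theorem 1

A change of measure gives
$$\lambda_1\alpha_1+\lambda_2\alpha_2=E_\vartheta\big[\lambda_1e^{-AY_\tau-2c\tau}\mathbf 1_{\delta=2}+\lambda_2e^{BY_\tau-2c\tau}\mathbf 1_{\delta=1}\big].$$
Minimizing over $\delta$ reduces (2.3) to the stopping problem that defines $\rho$.

**The continuation region.** Put $U=g-\rho$. Both exponentials in $g$ are annihilated by $\mathcal L$, and $g_y$ jumps by $-2e^{-2ct}$ at $y=0$. By Tanaka's formula,
$$U(t,y)=\sup_\tau E_\vartheta\Big[\int_0^\tau e^{-2c(t+s)}\,d\ell_s-\tau\Big],$$
where $\ell$ is the local time of $y+Y$ at zero. Hence $U$ is nonincreasing in $t$, and $U(t,0)>0$.

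If $(t,y)$ with $y>0$ is a stopping point, so is $(t,y')$ for $y'>y$, because a path from there reaches a stopping point before collecting any local time. The same holds below zero. Thus $\mathcal C$ has the stated form, with $u$ nonincreasing and $l$ nondecreasing.

Replacing the weight of $d\ell_s$ by the constant $q=e^{-2ct}$ gives an upper bound on $U(t,\cdot)$. This bound solves $\vartheta f'+f''/2=1$ on each side of zero, with double zeros at both ends and a jump of $-2q$ in $f'$ at zero. Its support is bounded, locally uniformly in $(\vartheta,q)$. As $q\to0$, the support has length $O(q)$ and $f=O(q^2)$. In particular, $l,u\to0$.

**Regularity.** As a function of $\lambda$, the cost $\rho$ is nondecreasing and concave. If $\rho=\lambda_1$, this remains true when $\lambda_2$ is increased. In the coordinates $(t,y)$, this says that $u(t-\varepsilon)\le u(t)+B\varepsilon/2$. So $u$ is Lipschitz, and so is $l$.

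Near either boundary, $U$ solves the parabolic obstacle problem $\mathcal LU=\mathbf 1_{U>0}$. For this problem, the free boundary is $C^\infty$ near every point at which the coincidence set satisfies a thickness condition [1]. The drift is removed by a linear change of variables, and the condition holds for a Lipschitz graph. Hence $l$ and $u$ are smooth, and $U$ is smooth up to them from within $\mathcal C$.

**Uniqueness.** Itô's formula for $\rho$ gives
$$L_{\vartheta,\lambda}(\pi)-\rho(t_0,y_0)\ge E_\vartheta\Big[U(t_0+\tau,y_0+Y_\tau)+\int_0^\tau\mathbf 1_{\{(t_0+s,\,y_0+Y_s)\notin\mathcal C\}}\,ds\Big], \tag{A.1}$$
with equality if the decision is optimal. After its first exit, a path immediately spends positive time outside $\mathcal C$. This proves the second part. Since $\rho$ is smooth in $\mathcal C$ and is a minimum of affine functions of $\lambda$, it also follows that
$$\partial\rho/\partial\lambda_k=\alpha_k(\pi_{\vartheta,\lambda})\quad\text{in }\mathcal C. \tag{A.2}$$

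**The Stefan condition.** Consider the function
$$\rho+\rho_t/(2c)=-U-U_t/(2c).$$
It lies between $0$ and $\rho$, by monotonicity and concavity in $\lambda$. It vanishes on $\partial\mathcal C$, and $\mathcal L$ maps it to $-1$. It therefore equals $N$. On a boundary curve with slope $s$, one has $U_y=0$ and $U_{yy}=2$, so that $U_{ty}=-2s$. Hence $N_y=s/c$. ∎

## Appendix B. Proof of Theorem 2

Since $w\to0$, the exit time from $\mathcal C$ has all exponential moments under any bounded drift. The maximum principle therefore applies on unbounded time intervals to functions of at most exponential growth.

Put $R=-\omega_y$, $n=-N_t$, $\nu_l=\omega(t,l)$ and $\nu_u=-\omega(t,u)$. Hopf's lemma gives $\nu_l,\nu_u>0$. The functions $\omega,R,n$ are annihilated by $\mathcal L$, and
$$R=2(1+\vartheta\omega-n),\qquad n=c\omega^2\ \text{ on }\partial\mathcal C. \tag{B.1}$$

**Step 1: large times.** Rescale space by $w(t)$ and time by $w(t)^2$. The rescaled boundaries are uniformly Lipschitz and converge to those of the unit strip. Boundary estimates, the Stefan condition and iterated Schauder estimates bound all rescaled derivatives uniformly.

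Hence $N/w^2$ converges smoothly to $\xi(1-\xi)$, where $\xi\in[0,1]$ is the rescaled position. By (B.1) and the maximum principle, $n/w^2$ is bounded, and it converges smoothly to the constant $c$. With $\sigma=-v_y$, it follows that as $t\to\infty$,
$$R\to2,\qquad \nu_l\sim\nu_u\sim w,\qquad v=-n_y/R=o(w),\qquad \sigma=o(1). \tag{B.2}$$

**Step 2: identities.** Where $R>0$, the equation $\mathcal L\omega=0$ gives $v=\vartheta+R_y/(2R)$. With
$$\mathcal A=\partial_t+(2v-\vartheta)\partial_y+\tfrac12\partial_y^2,$$
the equation $\mathcal LR=0$ then gives
$$\mathcal Av=0,\qquad \mathcal A\sigma=2\sigma^2. \tag{B.3}$$
Along a boundary curve with slope $s=c\omega$, differentiating (B.1) yields
$$s'=cR(v-s),\qquad \frac{d}{dt}\log R=2(\vartheta-2s)(v-s).$$
The last derivative also equals $(R_t+sR_y)/R=\sigma-2(v-\vartheta)(v-s)$. Therefore
$$\sigma=2(v-s)(v-2s)\quad\text{on }\partial\mathcal C. \tag{B.4}$$

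**Step 3: convexity.** By (B.2), the following inequalities hold for all large $t$:
$$R>0\ \text{ on }[l,u],\qquad v(t,u)>u',\qquad v(t,l)<l'. \tag{B.5}$$
Suppose that they hold for $t>t_*$ but not at $t_*$.

For $t>t_*$, (B.4) is positive. Regarded as a linear equation for $\sigma$, (B.3) then gives $\sigma>0$. Thus $u'<v<l'$, and $\log R$ has a bounded derivative along the boundaries. Hence $R>0$ at time $t_*$ as well.

So $v=s$ at a boundary point at time $t_*$. At this point $\sigma=0$ and $s'=0$, and (B.3) gives
$$\frac d{dt}(v-s)=\tfrac12\sigma_y .$$
By Hopf's lemma, this is negative on the upper boundary and positive on the lower one. Either case contradicts (B.5) for $t>t_*$.

Thus (B.5) holds at all times, and $u''>0>l''$. On the boundary, $R=2(1+A\omega/2)(1-B\omega/2)>0$, which gives the bounds on the slopes. Also, $v\le l'<A/2$.

**Step 4: the curve $\omega=0$ is nondecreasing.** For $\vartheta=0$ this curve is constant by symmetry. Let $\vartheta>0$, and use $\omega\in[-\nu_u,\nu_l]$ as the space coordinate. Then
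$$n_t+\tfrac12R^2n_{\omega\omega}=0,\qquad n_\omega=v,\qquad n_{\omega\omega}=\sigma/R>0 .$$
Moreover $n\ge c\omega^2$, since $\mathcal L(n-c\omega^2)\le0$ and the difference vanishes on the boundary.

Since $\int_l^u\omega\,dy=0$,
$$\nu_lw=\int_l^uR\,(u-y)\,dy,\qquad \nu_uw=\int_l^uR\,(y-l)\,dy .$$
For large $t$ one has $v<\vartheta$, so $R$ decreases in $y$ and $\nu_l>\nu_u$.

On a time interval $[t_*,\infty)$ on which $\nu_l\ge\nu_u$, set
$$d(t,x)=n(t,x)-n(t,-x),\qquad 0\le x\le\nu_u .$$
Let the subscripts $\pm$ denote evaluation at $\omega=\pm x$. By (B.1), $R_+-R_-=4\vartheta x-2d$. With $b=(R_++R_-)(n_{\omega\omega})_+>0$, this gives
$$d_t+\tfrac12R_-^2d_{xx}-b\,d=-2\vartheta xb\le0 .$$
Also $d(t,0)=0$, $d(t,\nu_u)\ge0$, and $d\to0$ as $t\to\infty$. Hence $d>0$ in the interior.

Suppose that $\nu_l=\nu_u=\nu$ at $t_*$ and $\nu_l>\nu_u$ afterwards. Then $d(t_*,\nu)=0$, and Hopf's lemma gives $v_l+v_u<0$, where the subscripts denote boundary values. Since $R_l>R_u$ and $v_l<c\nu$,
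$$(\nu_l-\nu_u)'=R_l(v_l-c\nu)+R_u(v_u+c\nu)<(R_l-R_u)(v_l-c\nu)<0,$$
a contradiction.

So $d\ge0$ at all times, and $v=d_x(t,0)/2\ge0$ where $\omega=0$. As $v$ increases with $\omega$, it follows that $v\ge0$ wherever $\omega\ge0$.

**Step 5: the region $\omega\le0$.** Here $f=v-c\omega$ satisfies
$$\mathcal Af-2cRf=2cR(c\omega-\vartheta)\le0 .$$
It is nonnegative on the curve $\omega=0$ by Step 4, and on the upper boundary by (B.5). Hence $f\ge0$, which completes (4.1). ∎

## Appendix C. Proof of Lemma 1

Fix $t$, and abbreviate $l'=l'(t)$, $\mu=\mu(t)>0$ and $w=w(t)$. By Theorem 2, $\mathcal C$ contains the triangle with base $\{t\}\times(l,u)$, lower slope $l'$ and upper slope $-B/2$. Its duration is $T=w/(l'+B/2)$.

Start at distance $\varepsilon$ above the lower side. Let $\tilde\tau$ be the exit time from the triangle, and let $\eta$ be the hitting time of the line that carries the lower side.

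The distance to the upper side has drift $-A/2$. At time $\tilde\tau$ it is at most $(l'+B/2)(T-\eta)^+$. Optional stopping gives
$$\tfrac A2\,N(t,l+\varepsilon)\ge\tfrac A2\,E[\tilde\tau]\ge(l'+B/2)\,E[\eta\wedge T]-\varepsilon .$$
For a standard normal variable $Z$, the first-passage formula gives
$$\lim_{\varepsilon\downarrow0}\frac{P(\eta>s)}{\varepsilon}=\frac2{\sqrt s}\,E(Z+\mu\sqrt s)^+\ge\sqrt{\frac2{\pi s}}+\mu .$$
Divide by $\varepsilon$, apply Fatou's lemma and use (3.1) to obtain
$$\frac{2l'}B\ge\sqrt{\frac{8w(l'+B/2)}\pi}+\mu w-1. \tag{C.1}$$

Put $a=l'/B$ and $b=\mu/B+1/6$. Then $b\ge1/6$ and $a+b=\vartheta/B+1/6\le5/3$. If the lemma fails, then $Bw>1/b$. The right side of (C.1) increases with $w$, so with $p=ab$,
$$(2p+1/6)^2\ge\frac8\pi\,(p+b/2).$$
Now $p\le b(5/3-b)\le\min\{25/36,\ b+1/9\}$. Therefore
$$(2p+1/6)^2>\tfrac52\big(p+\tfrac12\max\{1/6,\ p-1/9\}\big),\qquad 0\le p\le25/36 .$$
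The left side is convex. The right side is affine on $[0,5/18]$ and on $[5/18,25/36]$. At the three endpoints the two sides take the following values.

| $p$ | $0$ | $5/18$ | $25/36$ |
|---|---|---|---|
| left side | $1/36$ | $169/324$ | $196/81$ |
| right side | $5/24$ | $65/72$ | $355/144$ |

The left side is smaller at each of them, and hence throughout. This is a contradiction. ∎

## Appendix D. Proof of Theorem 3

Measure time from $t_0$, and work under $P_\vartheta$ with $X_t=Y_t-\vartheta t$. The boundaries become
$$\bar l(t)=l(t_0+t)-y_0-\vartheta t,\qquad \bar u(t)=u(t_0+t)-y_0-\vartheta t .$$
Here $\bar l$ is concave with $\bar l'=-\mu$, and $\bar u$ is convex with $\bar u'<0$. Write $\mathcal L_0=\partial_t+\frac12\partial_x^2$.

Let $h=\theta-\vartheta$, so that $h\neq0$ and $h\le B/2$, and put $\Lambda(t,x)=e^{hx-h^2t/2}$. Then
$$\gamma(\theta)=E\int_0^\tau\Lambda(t,X_t)\,dt,\qquad \gamma'(\vartheta)=E\int_0^\tau X_t\,dt. \tag{D.1}$$

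**Step 1: the mean position.** Define $\chi(t,x)=N^{-1}E^{t,x}\int_t^\tau X_s\,ds$. Then
$$\mathcal L_0[N(\bar u-\chi)]=-(\bar u-x)+\bar u'N,\qquad \mathcal L_0[N(\chi-\bar l)]=-(x-\bar l)+\mu N .$$
The first expression is negative. So is the second, since $N\le\nu_l(x-\bar l)$ by concavity, and
$$\mu\nu_l=(\vartheta-c\nu_l)\nu_l\le\frac{\vartheta^2}{1-\vartheta^2}<1 .$$
The maximum principle gives
$$\bar l(t)<\chi(t,x)<\bar u(t). \tag{D.2}$$
By Hopf's lemma, these inequalities remain strict as $x$ approaches either boundary.

**Step 2: a family of chords.** For $r\ge0$, let $m_r$ be the affine function that agrees with $\Lambda(r,\cdot)$ at $\bar l(r)$ and $\bar u(r)$. Put
$$D^r(t,x)=\Lambda(t,x)-m_r(x).$$
This function is convex in $(t,x)$ and satisfies $\mathcal L_0D^r=0$.

Let $\dot m_r=\partial_rm_r$. At a boundary point with slope $s$ at time $r$, differentiating the interpolation condition gives
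$$\dot m_r=D^r_t+sD^r_x. \tag{D.3}$$
At $\bar u(r)$ this is negative, since $D^r_t<0$, $s<0$ and $D^r_x>0$. At $\bar l(r)$ it equals
$$\frac{h^2\Lambda}2\Big(\frac{\mu w}{\varphi(hw)}-1\Big),\qquad\text{where}\quad \frac1{\varphi(z)}=2\int_0^1(1-\xi)e^{\xi z}\,d\xi .$$
The function $\varphi$ is positive and decreasing. Comparing power series shows that $\varphi(z)\ge1-z/3$ for $z\ge0$. If $\mu>0$, Lemma 1 therefore gives
$$\mu w\le1-Bw/6\le\varphi(Bw/2)\le\varphi(hw).$$
If $\mu\le0$, the inequality $\mu w\le\varphi(hw)$ is trivial. Consequently,
$$\dot m_r\le0\quad\text{on }[\bar l(r),\bar u(r)]. \tag{D.4}$$

**Step 3: after time $r$.** Define
$$\Psi(t,x)=E^{t,x}\int_t^\tau D^t(s,X_s)\,ds .$$
It vanishes on the boundary, and
$$\mathcal L_0\Psi=-D^t(t,x)-N\,\dot m_t(\chi).$$
The first term is positive by strict convexity of $\Lambda(t,\cdot)$. The second is nonnegative by (D.2) and (D.4). Hence $\Psi<0$ in the interior.

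**Step 4: before time $r$.** For $t<r$, convexity of $D^r$ bounds $D^r(t,\bar l(t))$ from below by the tangent plane at $(r,\bar l(r))$. At that point $D^r_x<0$. Moreover,
$$\bar l(t)-\bar l(r)\le\bar l'(r)(t-r).$$
Together with (D.3) and (D.4), this gives
$$D^r(t,\bar l(t))\ge(t-r)\,\dot m_r(\bar l(r))\ge0 .$$
The same argument applies to the upper boundary, where $D^r_x>0$ and $\bar u$ is convex. Thus $D^r\ge0$ on both boundaries before time $r$.

**Step 5: the choice of $r$.** By strict convexity, $m_0(0)>1$. If a boundary passes through zero at some time $r$, then $m_r(0)=e^{-h^2r/2}<1$. Otherwise zero stays between the boundaries, and
$$m_r(0)\le e^{|h|w-h^2r/2}\to0 .$$
In either case, some $r>0$ satisfies $m_r(0)=1$.

For this $r$, write $D=D^r=\Lambda-1-\kappa x$. Then $D(t,X_t)$ is a martingale with mean zero. By Step 4,
$$E\int_0^{\tau\wedge r}D(t,X_t)\,dt=E\big[(\tau\wedge r-r)\,D(\tau\wedge r,X_{\tau\wedge r})\big]\le0 .$$
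By Step 3, the rest of the integral has expectation $E[\Psi(r,X_r);\tau>r]<0$. Adding the two parts and using (D.1) gives
$$\gamma(\theta)-\gamma(\vartheta)-\kappa\gamma'(\vartheta)<0. \qquad∎$$

## Appendix E. Proof of Theorem 4

The proof rests on a comparison of occupation densities.

**Lemma 2.** *Let $Z$ be a Wiener process with drift $m\ge0$, started at zero. Stop it at time $T\le\infty$ or on leaving $\{a(t)<z<b(t)\}$, whichever comes first, where $a$ is nondecreasing and $b$ is nonincreasing. Let $p_m(z)$ be its expected occupation density. If $m_2>m_1\ge0$, then $p_{m_2}/p_{m_1}$ is nondecreasing on $(0,b(0))$.*

*Proof.* Let $k_m(s,z)$ be the density of the surviving paths, so that $p_m=\int k_m\,ds$. By Itô's formula, for almost every $z>0$,
$$mp_m(z)-\tfrac12p_m'(z)=P(Z\text{ is stopped above }z).$$
Decompose this event at the last visit to $z$, using the compensation formula for excursions [16, Ch. XII].

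Upward excursions of infinite length occur at rate $m$ per unit of local time. Those of finite length that begin at time $s$ and are interrupted by stopping occur at rate
$$e_m(s)=\int e^{-m^2r/2}\,\Pi_s(dr).$$
Here $\Pi_s$ is the measure of the lengths $r$ of such excursions for zero drift. The probability above is thus $\int k_m\,(m+e_m)\,ds$, and
$$-\frac{p_m'(z)}{2p_m(z)}=\frac{\int k_m(s,z)\,e_m(s)\,ds}{\int k_m(s,z)\,ds}. \tag{E.1}$$
The rate $e_m(s)$ is nonincreasing in $m$. It is nondecreasing in $s$, because the region shrinks. By Girsanov's theorem, $k_{m_2}/k_{m_1}$ decreases in $s$. Hence (E.1) is nonincreasing in $m$, which proves the lemma. ∎

Shift the coordinates so that the initial point is the origin. Itô's formula for $N$ under $P_\theta$ gives
$$\gamma(\theta)-\gamma(\vartheta)=(\theta-\vartheta)J(\theta),\qquad J(\theta)=E_\theta\int_0^\tau\omega(t,Y_t)\,dt. \tag{E.2}$$
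Let $\theta_1=A/2$ and $\theta_2>\theta_1$. By assumption, $J(\theta_1)<0$. Put $K=\gamma(\theta_2)/\gamma(\theta_1)$. If $K<1$ there is nothing to prove, so let $K\ge1$.

Let $\Delta$ be the expected occupation measure on $\mathcal C$ under $\theta_2$, minus $K$ times that under $\theta_1$. Its total mass is zero. Its density is positive above, and negative below, the line
$$\Gamma:\quad y=\frac{\log K}{\theta_2-\theta_1}+\frac{\theta_1+\theta_2}2\,t .$$
It suffices to prove that
$$\Delta(\{\omega<q\})\ge0\quad\text{for all }q\in(-\nu_u(0),\nu_l(0)). \tag{E.3}$$
Indeed, integrating (E.3) over $q$ gives $\int\omega\,d\Delta\le0$. This means that $J(\theta_2)\le KJ(\theta_1)<0$, and the theorem follows from (E.2).

**The level sets.** By Theorem 2,
$$\{\omega<q\}=\{(t,y)\in\mathcal C:\ y>\zeta(t),\ t<T\},$$
where $\zeta$ is the level curve. If $q<0$, it ends on the upper boundary at the time $T$ at which $u'(T)=cq$. If $q\ge0$, then $T=\infty$, and $\zeta$ is continued along $l$ once it meets that boundary.

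With $s=\min\{cq,0\}$, Theorem 2 gives
$$u'\le s\le\zeta'<A/2\quad\text{on }[0,T).$$
In particular, $\zeta$ crosses $\Gamma$ at most once, and from above. If it stays above $\Gamma$, (E.3) is immediate.

**Straightening the curve.** Otherwise, let $y=z_1+st$ be the line through the crossing point. If $\zeta$ starts on or below $\Gamma$, use the line through $(0,\zeta(0))$ instead.

Before the crossing, the region between $\zeta$ and this line belongs to $\{\omega<q\}$ and lies above $\Gamma$. Afterwards, it lies outside $\{\omega<q\}$ and below $\Gamma$. Hence
$$\Delta(\{\omega<q\})\ge\Delta(\{y-st>z_1,\ t<T\}). \tag{E.4}$$
Also $\Delta(\{t<T\})\ge0$. For $T=\infty$ this is the total mass, and for $T<\infty$ all of $\mathcal C$ lies below $\Gamma$ after time $T$.

In the coordinate $z=y-st$, the region shrinks up to time $T$, and both drifts are nonnegative. Consider the $z$-marginal of $\Delta$ restricted to $\{t<T\}$. It is nonpositive for $z\le0$, since these points lie below $\Gamma$. By Lemma 2, it changes sign at most once, from negative to positive. Its total mass is nonnegative, so each of its upper tails has nonnegative mass. The right side of (E.4) is such a tail, which proves (E.3). ∎

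## Appendix F. Proofs of Theorem 6 and Corollary 1

**Choice of the coefficients.** For any design drift $\vartheta$, let
$$\Phi(\vartheta,\lambda)=\min_\pi L_{\vartheta,\lambda}(\pi)-\lambda_1\bar\alpha_1-\lambda_2\bar\alpha_2\le\gamma^*(\vartheta).$$
This function is continuous in $\lambda\in[0,\infty)^2$. It tends to $-\infty$ as $|\lambda|\to\infty$, because a long test of fixed duration meets both constraints strictly. It is nonpositive on the axes. By Appendix A,
$$\Phi(\vartheta,(\varepsilon,\varepsilon))=\varepsilon(1-\bar\alpha_1-\bar\alpha_2)-O(\varepsilon^2)>0$$
for small $\varepsilon$. So it has a maximizer with positive coefficients.

The corresponding initial point lies in $\mathcal C$, since otherwise the derivative with respect to the larger coefficient would be $-\bar\alpha_k\ne0$. By (A.2), $\pi^*=\pi_{\vartheta,\lambda}$ meets both constraints with equality. Thus $\gamma^*(\vartheta)=\Phi(\vartheta,\lambda)$. Every solution of (2.2) minimizes (2.3), and so equals $\pi^*$.

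**Stationarity.** Let $\vartheta$ be a local maximum of $\gamma^*$. Keep $\lambda$ fixed and write $\pi_\theta=\pi_{\theta,\lambda}$. For $\theta$ near $\vartheta$,
$$\Phi(\theta,\lambda)\le\gamma^*(\theta)\le\gamma^*(\vartheta)=\Phi(\vartheta,\lambda).$$
Hence $L_{\theta,\lambda}(\pi_\theta)\le L_{\vartheta,\lambda}(\pi^*)\le L_{\vartheta,\lambda}(\pi_\theta)$, that is,
$$\gamma(\pi_\theta,\theta)\le\gamma(\pi_\theta,\vartheta). \tag{F.1}$$

By Appendix A, all these policies stop before $Y$ leaves a fixed bounded interval. The first two derivatives of $\gamma(\pi_\theta,\cdot)$ are therefore uniformly bounded near $\vartheta$. It follows that
$$L_{\vartheta,\lambda}(\pi_\theta)-L_{\vartheta,\lambda}(\pi^*)=O(|\theta-\vartheta|).$$
By (A.1), the stopping time of $\pi_\theta$ converges in probability to that of $\pi^*$. The first term in (A.1) excludes stopping early, and the second excludes stopping late.

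By (D.1) and dominated convergence, the derivative of $\gamma(\pi_\theta,\cdot)$ at $\vartheta$ converges to that of $\gamma(\pi^*,\cdot)$. Letting $\theta\to\vartheta$ from both sides in (F.1) shows that the latter is zero.

**Minimax optimality.** Theorem 5 now gives (6.1), with strict inequality on the left for $\theta\ne\vartheta$. So $\pi^*$ solves (2.1), with value $\gamma^*(\vartheta)$. Any other solution also solves (2.2), and hence equals $\pi^*$. Under any prior other than the point mass at $\vartheta$, the average run length of $\pi^*$ is less than $\gamma^*(\vartheta)$, so that prior is not least favorable. This proves Theorem 6. ∎

**Proof of Corollary 1.** First let $\bar\alpha_1=\bar\alpha_2$. The unique solution of (2.2) at zero is symmetric, so its run length is an even function of $\theta$. By Theorem 5, it is maximal only at zero. Hence $\gamma^*(0)>\gamma^*(\theta)$ for all $\theta\ne0$.

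For the first part, assume without loss of generality that $\vartheta\ge0$. Since $\lambda_1^B\lambda_2^A=e^{-4ct_0}$, the prescribed value fixes $t_0$. By (D.1) and Step 1 of Appendix D, $\gamma'(\vartheta)$ is positive for $y_0$ near $l(t_0)$ and negative for $y_0$ near $u(t_0)$. It therefore vanishes for some $y_0$, and Theorem 5 gives (6.1). By the preceding paragraph, equal error probabilities force $\vartheta=0$.

For the second part, note that $\gamma^*$ is upper semicontinuous, because at each point it is touched from above by the continuous run length of the optimal policy. So (6.2) yields a maximum in the interior of $[-3/5,3/5]$.

For fixed $\theta$, randomization shows that $\gamma^*(\theta)$ is convex, hence continuous, in $(\bar\alpha_1,\bar\alpha_2)$. Thus (6.2) defines an open set, which contains the diagonal by the first paragraph.

Finally, as both error probabilities tend to zero with a convergent ratio of their logarithms, the known first-order asymptotics of the modified problem [8, 12], [17, Sec. 5.3] state that
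$$\gamma^*(\theta)\sim2\min\Big\{\frac{|\log\bar\alpha_1|}{(1+\theta)^2},\ \frac{|\log\bar\alpha_2|}{(1-\theta)^2}\Big\}.$$
The right side has a strict maximum where $(1+\theta)^2/(1-\theta)^2=\log\bar\alpha_1/\log\bar\alpha_2$. This point lies in $(-3/5,3/5)$ exactly when the ratio lies in $(1/16,16)$. Passing to convergent subsequences of the ratio gives the last claim. ∎
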